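\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rk}{{\rm rank}_{\rm top}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\title[On Kakutani-Rokhlin Towers and the Rank of Factors]{On Kakutani-Rokhlin
Towers and the Rank of Factors of Cantor Minimal Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The topological rank of a Cantor minimal system is the least number of towers
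with which it can be described by a nested sequence of Kakutani-Rokhlin
partitions. We observe that a factor map sends a Kakutani-Rokhlin partition,
once overlapping images are glued together, to a Kakutani-Rokhlin partition with
no more towers. This gives a one-page proof of the theorem of Golestani and
Hosseini that minimal Cantor factors of essentially minimal systems of finite
rank have finite rank, with the optimal bound.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism $T$ of a Cantor space $X$ with all orbits dense is called a
{\it Cantor minimal system}. Herman, Putnam and Skau \cite{HPS} described these
systems, and more generally the {\it essentially minimal} ones, by finer and
finer {\it Kakutani-Rokhlin partitions}. Such a partition arranges the space in
finitely many towers of clopen sets, along which $T$ moves upwards, and the
bases of the successive partitions are required to shrink to a point. The least
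number of towers with which this can be done is the {\it topological rank} of
the system, written $\rk(X,T)$.

\smallskip
Odometers have rank one, and minimal substitution subshifts have finite rank
\cite{DHS}. Finiteness of the rank is a strong restriction. It bounds the number
of ergodic measures \cite{BKMS}, and Downarowicz and Maass \cite{DM} showed that
it forces a Cantor minimal system to be an odometer or a subshift. Donoso,
Durand, Maass and Petite \cite{DDMP} asked whether finiteness of the rank passes
to factors. The purpose of this note is to give a short proof that it does.

\begin{theorem}\label{main}
Suppose that $(X,T)$ is an essentially minimal Cantor system with
$\rk(X,T)<\infty$, that $(Y,S)$ is a Cantor minimal system, and that
$\alpha\colon X\to Y$ is continuous and satisfies $\alpha\circ T=S\circ\alpha$.
Then
\[
\rk(Y,S)\leq \rk(X,T).
\]
\end{theorem}

With $3\,\rk(X,T)$ on the right, this is the main result of Golestani and
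Hosseini \cite{GH}. They represent $\alpha$ by an ordered premorphism of
Bratteli diagrams \cite{AEG}, analyse the resulting equations between words with
the Fine-Wilf theorem, and then insert new levels in a diagram of $(Y,S)$.
Finiteness for subshift factors of minimal systems had been proved shortly
before by Espinoza \cite{E20}. In \cite{E23} Espinoza obtained the optimal bound
for subshift factors and showed that the other Cantor factors are odometers, so
for minimal $(X,T)$ the inequality above is due to him. His argument rests on a
series of inductive decompositions of morphisms and on recognizability. It also
applies to $S$-adic subshifts that are not given in recognizable form, which we
do not consider. Our contribution is the proof.

As in \cite{GH}, Theorem~\ref{main} and \cite{DM} together give the following.

\begin{corollary}
In the setting of Theorem~\ref{main}, $(Y,S)$ is conjugate to an odometer or to
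a subshift.
\end{corollary}

To prove Theorem~\ref{main}, we do not start from a model of $(Y,S)$ and try to
reduce it. We take the images under $\alpha$ of the levels of the towers of $X$,
and glue those that overlap. The pieces so obtained are again arranged in
towers, and a tower of $Y$ begins only at a piece that contains the image of a
base of $X$. Hence the number of towers cannot grow. The gluing is in the spirit
of Stallings' folding of graphs \cite{St} and of the defect theorem for words
\cite{BPPR}, but we use neither. The proof needs only the definition of the
rank.

\medskip
Section~2 fixes the terminology. In Section~3 we define the image of a partition
and prove the one lemma that is needed. Theorem~\ref{main} is deduced in
Section~4. Section~5, which plays no part in that proof, shows that equality of
the ranks is a criterion for conjugacy.

\section{Preliminaries}

\subsection{Systems and Partitions}
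By a {\it system} $(X,T)$ we mean a homeomorphism $T$ of a nonempty compact
metrizable totally disconnected space $X$. It is a {\it Cantor system} if $X$
has no isolated points. It is {\it minimal} if $X$ is the only nonempty closed
invariant set, and {\it essentially minimal} if it has exactly one minimal
subsystem. A {\it factor map} $\alpha\colon(X,T)\to(Y,S)$ is a continuous
surjection with $\alpha\circ T=S\circ\alpha$. It satisfies
\[
\alpha^{-1}(S^jU)=T^j\alpha^{-1}(U)\qquad (U\subseteq Y,\ j\in\mathbb Z).
\]

All partitions are finite and consist of nonempty clopen sets, called
{\it atoms}. A union of atoms of a partition $\cP$ is called a
{\it $\cP$-set}.

\subsection{Kakutani-Rokhlin Partitions and Rank}
A {\it Kakutani-Rokhlin} ({\it K-R}) {\it partition} of $(X,T)$ with $d$
{\it towers} is a partition together with a listing, without repetitions, of its
atoms in the form
\[
\cP=\{T^jB_i\colon\ 1\leq i\leq d,\ \ 0\leq j<h_i\}.
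\]
The atoms $B_i$ are the {\it bases} and the atoms $T^{h_i-1}B_i$ are the
{\it tops}. We write $B(\cP)=B_1\cup\dots\cup B_d$. As $T$ is a bijection, it
maps the union of the tops onto $B(\cP)$.

A sequence $(\cP_n)_{n\geq1}$ of K-R partitions is {\it nested} if
\begin{enumerate}
\item[(KR1)] $\cP_{n+1}$ refines $\cP_n$ and $B(\cP_{n+1})\subseteq B(\cP_n)$
for all $n$;
\item[(KR2)] every clopen subset of $X$ is a $\cP_n$-set for all large $n$;
\item[(KR3)] $\bigcap_n B(\cP_n)$ is a single point.
\end{enumerate}
By compactness, (KR2) just says that these refining partitions generate the
topology. The {\it topological rank} $\rk(X,T)$ of an essentially minimal system
is the least $d$ for which there is a nested sequence in which every partition
has at most $d$ towers. It is $\infty$ if there is no such $d$.

This is the definition in \cite[Section~2.1]{GH}. It agrees with the one by
Bratteli-Vershik models, because of the standard correspondence of
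\cite[Section~4]{HPS}, recalled in \cite[Section~2]{DDMP} and
\cite[Section~2]{GL}. Under it, nested sequences correspond to ordered Bratteli
diagrams that have a unique minimal and a unique maximal path and whose Vershik
map is conjugate to $T$. The towers of $\cP_n$ are the vertices of level $n$,
and the diagram is simple when $T$ is minimal.

\section{Factoring and Kakutani-Rokhlin Partitions}

Let $\alpha\colon(X,T)\to(Y,S)$ be a factor map and let $\cP$ be a partition of
$X$. The sets $U\subseteq Y$ for which $\alpha^{-1}(U)$ is a $\cP$-set form a
Boolean algebra. Since $U=\alpha(\alpha^{-1}(U))$, this algebra is finite and
its members are compact. As it is closed under complements, its members are
clopen.

\begin{definition}
The {\it image} $\alpha_*\cP$ of $\cP$ is the partition of $Y$ into the minimal
nonempty members of this algebra. Thus, for every $U\subseteq Y$,
\begin{equation}\label{star}
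U\text{ is an $\alpha_*\cP$-set}\quad\Longleftrightarrow\quad
\alpha^{-1}(U)\text{ is a $\cP$-set}.
\end{equation}
\end{definition}

In particular, $\alpha$ maps each atom of $\cP$ into a single atom of
$\alpha_*\cP$. Concretely, $\alpha_*\cP$ is obtained from the sets $\alpha(P)$,
$P\in\cP$, by merging those that intersect until none do.

\begin{lemma}\label{image}
If $\cP$ is a K-R partition with $d$ towers, then $\cQ=\alpha_*\cP$ is a K-R
partition with at most $d$ towers, whose bases are the atoms that meet
$\alpha(B(\cP))$.
\end{lemma}

\begin{proof}
Call an atom of $\cQ$ {\it marked} if it meets $\alpha(B(\cP))$. Each of the $d$
bases of $\cP$ is mapped into a single atom, so at most $d$ atoms are marked.

\smallskip
{\bf Claim.} If $Q\in\cQ$ is not marked, then $S^{-1}Q\in\cQ$.

\smallskip
Write $\alpha^{-1}(Q)=P_1\cup\dots\cup P_m$ with $P_i\in\cP$. No $P_i$ is a
base, so each $T^{-1}P_i$ is an atom of $\cP$, and
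\[
\alpha^{-1}(S^{-1}Q)=T^{-1}P_1\cup\dots\cup T^{-1}P_m .
\]
By \eqref{star}, $S^{-1}Q$ is a $\cQ$-set. Let $Q'$ be an atom of $\cQ$
contained in it. Then $\alpha^{-1}(Q')$ is a union of some of the $T^{-1}P_i$,
so $\alpha^{-1}(SQ')$ is a union of some of the $P_i$. By \eqref{star} again,
$SQ'$ is a $\cQ$-set. It is nonempty and contained in the atom $Q$, so $SQ'=Q$.
This proves the claim.

\smallskip
Now let $Q$ be any atom of $\cQ$. Since $\alpha$ is onto and
$X=\bigcup_{j\geq0}T^jB(\cP)$, there is a least $j\geq0$ such that $S^{-j}Q$
meets $\alpha(B(\cP))$. Applying the claim $j$ times, we get
\[
Q=S^jC,\quad\text{where $C$ is a marked atom and $SC,\dots,S^jC$ are unmarked
atoms.}
\]
Conversely, any such expression has $j$ equal to this least integer, so it is
unique. For a fixed marked atom $C$, the exponents $j$ that occur form an
interval $0\leq j<h(C)$, which is finite because $\cQ$ is. Hence the sets
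$S^jC$, with $C$ marked and $0\leq j<h(C)$, list the atoms of $\cQ$ without
repetitions.
\end{proof}

\begin{example}\label{odo}
Let $\alpha$ be the natural map from the odometer
$\varprojlim\mathbb Z/6^n\mathbb Z$ onto the odometer
$\varprojlim\mathbb Z/2^n\mathbb Z$. The residue classes modulo $6^n$ form a K-R
partition $\cP$ with one tower, whose base is the class of $0$. Its image
consists of the residue classes modulo $2^n$, so the tower of $\cP$ is wound
$3^n$ times around the tower of $\alpha_*\cP$. Note that the marked atom
receives many levels of $\cP$ other than the base.
\end{example}

\section{Rank of Factors}

It remains to check that taking images preserves nested sequences.

\begin{proposition}\label{nested}
Let $\alpha\colon(X,T)\to(Y,S)$ be a factor map. If $(\cP_n)$ is a nested
sequence of K-R partitions of $(X,T)$, then the K-R partitions
$\cQ_n=\alpha_*\cP_n$ form a nested sequence for $(Y,S)$.
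\end{proposition}

\begin{proof}
By Lemma~\ref{image},
\begin{equation}\label{base}
B(\cQ_n)\text{ is the smallest $\cQ_n$-set containing }\alpha(B(\cP_n)).
\end{equation}

(KR1) Every $\cP_n$-set is a $\cP_{n+1}$-set, so by \eqref{star} every
$\cQ_n$-set is a $\cQ_{n+1}$-set. In particular $B(\cQ_n)$ is a $\cQ_{n+1}$-set.
It contains $\alpha(B(\cP_{n+1}))$, so by \eqref{base} it contains
$B(\cQ_{n+1})$.

(KR2) If $U\subseteq Y$ is clopen, then $\alpha^{-1}(U)$ is a $\cP_n$-set for
all large $n$. For these $n$, $U$ is a $\cQ_n$-set by \eqref{star}.

(KR3) Let $\bigcap_nB(\cP_n)=\{x\}$. Then $\alpha(x)\in B(\cQ_n)$ for all $n$.
Let $U$ be a clopen neighbourhood of $\alpha(x)$. For large $n$, the set $U$ is
a $\cQ_n$-set and, by compactness, $B(\cP_n)\subseteq\alpha^{-1}(U)$. Then
$B(\cQ_n)\subseteq U$ by \eqref{base}. Hence $\bigcap_nB(\cQ_n)=\{\alpha(x)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
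The set $\alpha(X)$ is nonempty, closed and invariant, so it equals $Y$ and
$\alpha$ is a factor map. Let $d=\rk(X,T)$, and take a nested sequence $(\cP_n)$
for $(X,T)$ with at most $d$ towers in each partition. By
Proposition~\ref{nested}, $(\alpha_*\cP_n)$ is a nested sequence for $(Y,S)$. By
Lemma~\ref{image}, each of its partitions has at most $d$ towers. Therefore
$\rk(Y,S)\leq d$.
\end{proof}

Minimality of $(Y,S)$ served only to make $\alpha$ onto, and isolated points
played no role. So the inequality holds for every factor map between essentially
minimal systems on compact metrizable totally disconnected spaces.

\section{Conjugacy}

In this section we look at the case of equality in Theorem~\ref{main}. The
statement below is a dynamical relative of the defect theorem for bi-infinite
words of Karhum\"aki, Ma\v{n}uch and Plandowski \cite{KMP}. It contains
Espinoza's result \cite{E23} that minimal subshifts of finite rank are
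coalescent, that is, their endomorphisms are invertible. Example~\ref{odo} shows
that rank one has to be excluded.

\begin{proposition}
Let $\alpha\colon(X,T)\to(Y,S)$ be a factor map between Cantor minimal systems
of the same topological rank $d$, where $2\leq d<\infty$. Then $\alpha$ is a
conjugacy.
\end{proposition}

\begin{proof}
Take $(\cP_n)$ as in the proof of Theorem~\ref{main} and put
$\cQ_n=\alpha_*\cP_n$. A subsequence of a nested sequence is nested, so $\cQ_n$
has exactly $d$ towers for all large $n$. For these $n$, Lemma~\ref{image} shows
that
\begin{equation}\label{inj}
\text{$\alpha$ maps distinct bases of $\cP_n$ into distinct atoms of $\cQ_n$.}
\end{equation}
Suppose that $\alpha(x)=\alpha(x')$ with $x\neq x'$. Fix any $n$ so large that
\eqref{inj} holds and $\cP_n$ separates $x$ from $x'$. Let $P_k$ and $P'_k$ be
the atoms of $\cP_n$ containing $T^kx$ and $T^kx'$. For each $k$, they are
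mapped into the same atom of $\cQ_n$.

If $P_k\neq P'_k$, then by \eqref{inj} one of them, say $P_k$, is not a base. So
$P_{k-1}=T^{-1}P_k$, and this atom does not contain $T^{k-1}x'$. By induction,
for all $k\leq0$ the atoms $P_k$ and $P'_k$ are distinct and are not both bases.

It follows that for $k<0$ the atoms $P_k$ and $P'_k$ are not both tops. Say
$P_k$ is not a top, so that $P_{k+1}=TP_k$. If $P'_k$ is not a top, then
$P'_{k+1}=TP'_k$. If it is, then $P'_{k+1}$ is the unique base mapped into the
same atom of $\cQ_n$ as $TP_k$. Thus each term of the sequence
$(P_k,P'_k)_{k\leq0}$ determines the next one. Since this sequence is infinite
to the left and takes finitely many values, it has a period $p\geq1$. The
backward orbit of $x$ is dense, so $T^p$ maps every atom of $\cP_n$ onto itself.

Consequently $\cR_n=\bigvee_{j\in\mathbb Z}T^j\cP_n$ is a finite partition. Its
atoms are permuted by $T$, and by minimality they form one cycle. So $\cR_n$ is
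a K-R partition with one tower, whose base we take to be the atom containing
$x$. The partitions $\cR_n$, for large $n$, form a nested sequence. This gives
$d=1$, a contradiction. Hence $\alpha$ is injective.
\end{proof}

\end{document}
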